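\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}

\title{Words with few abelian returns over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An aperiodic recurrent word over $k$ letters always has factors with at least $k+1$ abelian returns. Puzynina and Zamboni proved that for $k=2$ the words which never exceed this number are the Sturmian words. We study the extremal words for every $k$. We prove that if all sufficiently long factors have at most $k+1$ abelian returns, then the letter frequencies exist and span a rational vector space of dimension at most two. Thus the bound $k+1$ singles out the Sturmian words among the recurrent words with rationally independent letter frequencies, over all alphabets at once. For semi-abelian returns the same bound forces the word to be quasi-Sturmian, and every quasi-Sturmian word meets the bound after a block coding. Unlike in the binary case, the two kinds of returns are not interchangeable.
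\end{abstract}

\section{Introduction}

Consider an infinite word $w$ over $k\ge 2$ letters, all of which occur in it, and let $p(n)$ count its factors of length $n$. If $w$ is aperiodic, that is, not ultimately periodic, then $p$ is strictly increasing \cite{MH}, so $p(n)\ge n+k-1$ for $n\geq 1$. A recurrent word attaining this bound for all $n\geq1$ is said to have \emph{minimal complexity}. For $k=2$ these are the \emph{Sturmian words}, which can also be described as the aperiodic balanced binary words or as codings of irrational rotations \cite{Lothaire}. A recurrent word is \emph{quasi-Sturmian} if $p(n)-n$ is eventually constant. Such words are, up to a prefix, morphic images of Sturmian words \cite{Cassaigne,Coven,FM}.

Return words \cite{Durand} give another description of Sturmian words. Cutting a recurrent word at the successive occurrences of a factor $u$ produces the return words to $u$, and Vuillon \cite{Vuillon} showed that a binary recurrent word is Sturmian exactly when there are always two of them. Puzynina and Zamboni \cite{PZ} proposed to cut at the occurrences of all anagrams of $u$. The resulting pieces are the \emph{semi-abelian returns} to $u$, and their classes up to permutation of letters are the \emph{abelian returns} to $u$. They obtained the following result.

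\begin{theorem}[\cite{PZ}]\label{thm:PZ}
For a recurrent binary word, the following are equivalent: it is Sturmian; every factor has two or three abelian returns; every factor has two or three semi-abelian returns.
\end{theorem}

They also observed that an aperiodic recurrent word over $k$ letters has arbitrarily long factors with at least $k+1$ abelian returns. So $k+1$ is the least conceivable upper bound, and Theorem~\ref{thm:PZ} describes the extremal words for $k=2$. Later work has dealt with abelian returns to prefixes \cite{MP,RSV} and with rotation words \cite{RRS}; see the survey \cite{FP}. To our knowledge, the extremal words for $k\ge3$ have not been studied. Our first result restricts them for every $k$.

\begin{theorem}\label{thm:ab}
Let $w$ be an aperiodic recurrent word over $k$ letters. If every sufficiently long factor of $w$ has at most $k+1$ abelian returns, then $w$ is $C$-balanced for some $C$, and its letter frequencies span a $\Q$-vector space of dimension at most two.
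\end{theorem}

This extends the characterization of Sturmian words beyond the binary alphabet.

\begin{theorem}\label{thm:char}
Let $w$ be an aperiodic recurrent word over $k$ letters. Assume that $k=2$, or that $w$ has rationally independent letter frequencies. Then $w$ is Sturmian if and only if every sufficiently long factor of $w$ has at most $k+1$ abelian returns.
\end{theorem}

In other words, for $k\geq3$ rational independence forces infinitely many factors with at least $k+2$ abelian returns. The Tribonacci word, for instance, has factors with at least five. This is a counterpart for abelian returns of Rauzy's conjecture, recently proved by Andrieu and Vivion \cite{AV}, that no ternary word with rationally independent letter frequencies has constant abelian complexity $3$.

For semi-abelian returns we determine the growth of the complexity, with no assumption on frequencies.

\begin{theorem}\label{thm:semi}
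Let $w$ be an aperiodic recurrent word over $k$ letters. If every sufficiently long factor of $w$ has at most $k+1$ semi-abelian returns, then $w$ is quasi-Sturmian.
\end{theorem}

Every word of minimal complexity satisfies the hypotheses of Theorems~\ref{thm:ab} and~\ref{thm:semi} (Proposition~\ref{prop:min}), and this leads to a characterization of quasi-Sturmian words (Corollary~\ref{cor:quasi}). Theorem~\ref{thm:semi} is false for abelian returns as soon as $k\ge4$ (Example~\ref{ex:pd}). We do not obtain a complete list of the extremal words for $k\geq 3$, and we do not know whether the bound $k+2$ is attained with rationally independent frequencies.

Our proofs compare the broken line of $w$ in $\Z^k$ with its translates. From \cite{PZ} we borrow the observation that two occurrences of a word containing all letters produce a factor having every letter as a return. The proofs of Theorems~\ref{thm:ab} and~\ref{thm:semi} use nothing else from that paper. The binary results of \cite{PZ} enter only in Proposition~\ref{prop:min} and in the deduction of Theorem~\ref{thm:char}.

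Section 2 fixes notation and translates returns into the language of paths. In Section 3 we use aperiodicity to pass to a minimal subshift, and we prove balance. Section 4 describes the returns in words of minimal complexity and gives the example mentioned above. Theorems~\ref{thm:ab} and~\ref{thm:char} are proved in Section 5, and Theorem~\ref{thm:semi} in Section 6.

\section{Preliminaries}

\subsection{Words and subshifts}

Let $w=w_0w_1\cdots$ be a recurrent word over $k$ letters. We write $w[i,j)=w_i\cdots w_{j-1}$, and $F(w)$ is the set of factors of $w$. A factor is \emph{right special} if at least two different letters can follow it. The \emph{Parikh vector} $\Psi(u)\in\Z^k$ of a finite word $u$ lists the numbers $|u|_a$ of occurrences of the letters $a$. For $v\in\Z^k$, the \emph{length} $|v|$ is the sum of the coordinates of $v$; it may be negative.

The word $w$ is \emph{$C$-balanced} if $\bigl||u|_a-|u'|_a\bigr|\le C$ for all letters $a$ and all factors $u,u'$ of equal length. In that case the largest value of $|u|_a$ is subadditive in $|u|$ and the smallest is superadditive. Hence the vector $f$ of letter frequencies exists and
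\begin{equation}\label{eq:freq}
\|\Psi(u)-|u|f\|_\infty\le C\qquad\text{for all } u\in F(w).
\end{equation}

Let $X$ be the set of bi-infinite words all of whose factors belong to $F(w)$. By recurrence and compactness, $w$ is the right half of an element of $X$. We fix a minimal subshift $Y\subseteq X$. All elements of $Y$ have the same set $F(Y)$ of factors, and each of these factors occurs with bounded gaps.

\subsection{Abelian and semi-abelian returns}

An \emph{abelian occurrence} of a nonempty factor $u$ is a position $i$ with $\Psi(w[i,i+|u|))=\Psi(u)$. If $i<j$ are consecutive abelian occurrences of $u$, then $w[i,j)$ is a \emph{semi-abelian return} to $u$, and $\Psi(w[i,j))$ is an \emph{abelian return} to $u$. These sets of returns depend only on $\Psi(u)$ and $F(w)$. We name our two hypotheses:
\begin{itemize}
\item[(A)] every sufficiently long factor of $w$ has at most $k+1$ abelian returns;
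\item[(S)] every sufficiently long factor of $w$ has at most $k+1$ semi-abelian returns.
\end{itemize}
Clearly (S) implies (A).

\subsection{Paths and bubbles}

A \emph{path} is a map $P:\Z\to\Z^k$ such that $|P(t)|=t$ and $P(t+1)-P(t)=\Psi(x_t)$ for all $t$, for some $x\in X$. It is a \emph{$Y$-path} if $x\in Y$. We say that $P$ \emph{reads} $x_t$ at time $t$, and reads $P[s,t]=x_s\cdots x_{t-1}$ on the interval $[s,t]$. The paths through the origin form a compact set, identified with $X$. The \emph{translate} of $P$ by $v\in\Z^k$ is the path
\[
P^v(t)=P(t+|v|)-v .
\]
Note that $(P^v)^{v'}=P^{v+v'}$.

Two paths $P,Q$ \emph{meet} at time $t$ if $P(t)=Q(t)$. They \emph{coincide} on an interval if they meet at all its times. For $v=\Psi(u)$, the paths $P$ and $P^v$ meet exactly at the abelian occurrences of $u$ in the word read by $P$.

Let $s<t$ be consecutive meeting times of $P$ and $Q$. If $t=s+1$, the paths \emph{share} the letter read at time $s$. Otherwise $[s,t]$ is a \emph{bubble} of the pair $(P,Q)$, with \emph{vector} $P(t)-P(s)$ and \emph{sides} $(P[s,t],Q[s,t])$. The two sides have the same Parikh vector, different first letters and different last letters. They form an irreducible balanced pair in the terminology used for substitutions \cite{SS}. A pair of paths is \emph{full} if it shares each of the $k$ letters at least once.

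\begin{lemma}\label{lem:transfer}
Let $P,Q$ be paths and let $I$ be a finite interval containing a meeting time. There are arbitrarily long $u\in F(w)$, each with an integer $i$, such that for all $t\in I$:
\begin{itemize}
\item $P$ reads $w_{i+t}$ at time $t$;
\item $P$ and $Q$ meet at $t$ if and only if $i+t$ is an abelian occurrence of $u$.
\end{itemize}
Moreover, we may require that $u$ has abelian occurrences both before and after $i+I$.
\end{lemma}

\begin{proof}
By recurrence there are $i<j$, with $j-i$ as large as we like, such that $P$ reads $w_{i+t}$ and $Q$ reads $w_{j+t}$ at each time $t\in I$. Let $t_0\in I$ be a meeting time and put $u=w[i+t_0,j+t_0)$. For $t\in I$ we have
\[
\Psi(w[i+t,j+t))=\Psi(u)+Q(t)-P(t),
\]
which gives the equivalence. For the last assertion, move $i$ and $j$ to a much later occurrence of the whole factor of $w$ involved.
\end{proof}

\begin{lemma}\label{lem:full}
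Assume {\rm(A)}.
\begin{itemize}
\item[\rm(a)] Every factor of $w$ has at most $k+1$ abelian returns.
\item[\rm(b)] If a full pair has a bubble with vector $R$, then its meeting times are unbounded in both directions, and all its bubbles have vector $R$. Under {\rm(S)}, all its bubbles have the same sides.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $P$ read $w$ on $[0,\infty)$ and let $u_0\in F(w)$. Lemma~\ref{lem:transfer}, applied to $P$ and $P^{\Psi(u_0)}$, shows that any finite set of abelian returns to $u_0$ consists of abelian returns to some arbitrarily long factor.

(b) Let $t$ be a meeting time of the pair $(P,Q)$ and put $r=|R|$. Apply Lemma~\ref{lem:transfer} to an interval containing $[t-r,t+r]$, the given bubble, and a shared occurrence of each letter. The long factor $u$ has the $k$ letters and $R$ as abelian returns, so it has no others. Thus the abelian occurrences of $u$ just before and just after $i+t$ are at distance $1$ or $r$ from it, and the corresponding returns are letters or $R$. This proves the first statement. Under (S), only one semi-abelian return to $u$ is not a letter, so $P$ reads the same word on all bubbles. Exchanging $P$ and $Q$ gives the same for $Q$.
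\end{proof}

\section{Abelian returns and periodicity}

In this section $w$ is aperiodic, recurrent, and satisfies (A).

\begin{lemma}\label{lem:Y}
Every letter occurs in $Y$, and no element of $Y$ has an ultimately periodic right or left half.
\end{lemma}

\begin{proof}
A factor $u$ of $w$ has finitely many abelian returns, so its abelian occurrences have bounded gaps. Hence $F(Y)$ contains an anagram of $u$. In particular it contains every letter.

If an element of $Y$ had an ultimately periodic half, then $Y$ would be a periodic orbit by minimality, say of period $q$. All words of length $q$ in $F(Y)$, and therefore in $F(w)$, would have the same Parikh vector. This gives $w_{i+q}=w_i$ for all $i$, a contradiction.
\end{proof}

Let $P$ be a $Y$-path and $|v|\ne0$. The difference $P^v(t)-P(t)$ depends only on the letters read by $P$ near time $t$. By minimality, a shared letter, a bubble or a finite interval of coincidence that occurs in $(P,P^v)$ occurs again with bounded gaps, in both directions and uniformly for all $Y$-paths $P$. If $P$ and $P^v$ meet at all, then they have a bubble, since otherwise $P$ would read a periodic word. So the following definitions do not depend on $P$.
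\begin{itemize}
\item The vector $v$ is \emph{good} if $|v|\neq0$ and $(P,P^v)$ is full. We then write $R(v)$ for the common vector of the bubbles of this pair.
\item The vector $v$ is \emph{$L$-close} if $|v|\ne0$ and $P,P^v$ coincide on an interval of length $L$.
\end{itemize}
Since $(P^{-v},P)$ is a translate of $(P,P^v)$, both properties and the vector $R(v)$ are unchanged when $v$ is replaced by $-v$.

If $P$ reads the same word of length $L$ starting at times $s<t$, then $P(t)-P(s)$ is $L$-close. Hence the positive lengths of $L$-close vectors form an infinite set with bounded gaps. For large $L$, every $L$-close vector is good.

For a good vector $v$, we fix $L(v)$ such that, for every $Y$-path $P$, every interval of length $L(v)$ contains a bubble of $(P,P^v)$ and a shared occurrence of each letter. In particular $L(v)\ge|R(v)|$.

\begin{lemma}\label{lem:stable}
Let $v$ be good.
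\begin{itemize}
\item[\rm(a)] If two $Y$-paths $P,Q$ coincide on an interval of length $L(v)$, then $(P^v,Q)$ is a full pair whose bubbles have vector $R(v)$.
\item[\rm(b)] If $v'$ is $L(v)$-close, then $v'$, $v+v'$ and $v-v'$ are good, and $R(v\pm v')=R(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On the given interval, $(P^v,Q)$ shares every letter and has a bubble with vector $R(v)$. Now use Lemma~\ref{lem:full}(b).

(b) The vector $v'$ is good because every word of length $L(v)$ in $F(Y)$ contains all letters. Apply (a) to $Q=P^{\mp v'}$ and translate by $\pm v'$. We find that $(P^{v\pm v'},P)$ is full and has bubbles with vector $R(v)$. Finally $|v\pm v'|\neq0$, because a translate of $P$ by a vector of length $0$ either equals $P$ or never meets it.
\end{proof}

\begin{proposition}\label{prop:bal}
The word $w$ is $C$-balanced for some $C$.
\end{proposition}

\begin{proof}
Fix a good vector $v$ and put $r=|R(v)|$. Let $v'$ be $L(v)$-close with $n=|v+v'|>0$. By Lemma~\ref{lem:stable}(b), there is a factor $u$ with $\Psi(u)=v+v'$ that has the $k$ letters and $R(v)$ as abelian returns. By Lemma~\ref{lem:full}(a) it has no others, so its abelian occurrences in $w$ have gaps at most $r$.

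Every factor of length $n$ occurs between two abelian occurrences of $u$, and sliding a window by one position changes each letter count by at most $1$. So the letter counts of two factors of length $n$ differ by at most $2r$. The lengths $n$ obtained in this way have bounded gaps, and the proposition follows.
\end{proof}

\section{The structure of abelian returns in words of minimal complexity}

We now show that the bound $k+1$ is attained for every $k$. The shape of the words of minimal complexity is known \cite{Coven,FM}, and we recall the short argument. The use of first returns to an interval follows \cite{MP,RRS,RSV}.

\begin{proposition}\label{prop:min}
In a word of minimal complexity over $k$ letters, every factor has at most $k+1$ semi-abelian returns.
\end{proposition}

\begin{proof}
For $k=2$ this is part of Theorem~\ref{thm:PZ}, so let $k\ge3$. As $w$ is recurrent and $p(2)=k+1$, exactly one letter $c$ has two right extensions and exactly one letter $d$ has two left extensions. After deleting a prefix, which does not change $F(w)$, we therefore have $w=\varphi(s)$ with $s$ binary and
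\[
\varphi(0)=qx,\qquad \varphi(1)=qy .
\]
Here $q$ begins with $d$ and ends with $c$, and every letter occurs exactly once in $qxy$.

If $z$ is right special in $s$, then $\varphi(z)q$ is right special in $w$. Of any two right special factors of $w$, one is a suffix of the other, and the letter $d$ marks the beginnings of the blocks $\varphi(s_i)$. So the aperiodic word $s$ has just one right special factor of each length, and is Sturmian. If $x$ is empty, we replace $s$ by its image under the Sturmian morphism $0\mapsto0$, $1\mapsto01$, and $\varphi$ by $0\mapsto q$, $1\mapsto y$. We proceed similarly if $y$ is empty. Thus we may assume that $x$ and $y$ are nonempty, while $q$ may now be empty.

View $w$ as a walk in the graph formed by a chain labelled $q$ from a vertex $O$ to a vertex $O'$, and two chains labelled $x$ and $y$ from $O'$ back to $O$. A position of $w$ is a pair $(i,V)$, where $i$ is the index of its block and $V$ is the current vertex. The inner vertices of $x$ occur in block $i$ when $s_i=0$, those of $y$ when $s_i=1$, and the other vertices always. The factor from $(i,V)$ to $(j,V')$ has Parikh vector
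\[
\Psi(\varphi(s[i,j)))+\gamma_{V'}-\gamma_V,
\]
where $\gamma_V$ depends only on $V$. Each letter labels a single edge. So the Parikh vector of a factor $u$ determines whether its walk is closed and, if it is not, both of its ends. Note also that $\Psi(\varphi(z))$ determines $\Psi(z)$.

\smallskip\noindent\textbf{Case 1)} \emph{The walk goes from $V$ to $V'\neq V$.} Only $F(s)$ matters, so we may take $s_i=\lfloor\theta_i+\alpha\rfloor$. Here $\alpha\in(0,1)$ is irrational, $\theta_i$ is the fractional part of $\theta+i\alpha$, and $\theta\notin\Z+\alpha\Z$. The abelian occurrences of $u$ are the positions $(i,V)$ for which $s[i,i+m)$ has a prescribed Parikh vector, for a fixed $m\geq 0$, and for which $s_i$ and $s_{i+m}$ take the values required by $V$ and $V'$, if any. Since $|s[i,i+l)|_1=\lfloor\theta_i+l\alpha\rfloor$ is monotone in $\theta_i$, these conditions say that $\theta_i$ lies in an interval $J\subseteq[0,1)$.

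A semi-abelian return to $u$ is determined by the word $s[i,i')$ between consecutive visits to $J$. As a function of $\theta_i\in J$, this word can change only at a point whose orbit hits $1-\alpha$ or an endpoint of $J$ before returning to the interior of $J$. Each of these three points accounts for at most one interior point of $J$, namely the first one on its backward orbit. Hence there are at most $4\le k+1$ returns.

\smallskip\noindent\textbf{Case 2)} \emph{The walk is closed.} Then $\Psi(u)=\Psi(\varphi(z))$ for a nonempty factor $z$ of $s$. The position $(i,V)$ is an abelian occurrence of $u$ exactly when $i$ is an abelian occurrence of $z$ and, in case $V$ is an inner vertex of $x$ or $y$, also $s_{i+|z|}=s_i$. The last condition means that $i+1$ is an abelian occurrence of $z$ too.

So the semi-abelian returns to $u$ are the letters of $q$, together with the following contribution from each semi-abelian return $z'$ to $z$ in $s$:
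\begin{itemize}
\item the letters of $x$, if $z'=0$;
\item the letters of $y$, if $z'=1$;
\item the single word $q^{-1}\varphi(z')$, if $|z'|\ge2$.
\end{itemize}
By Theorem~\ref{thm:PZ} there are at most three words $z'$. The total is at most $|q|+|x|+|y|+1=k+1$.
\end{proof}

For abelian returns there are extremal words of a different kind. The morphism below is modelled on one used by Richomme, Saari and Zamboni \cite{RSZ} for abelian complexity.

\begin{example}\label{ex:pd}
Let $k\ge4$, and let $z=z_1z_2\cdots$ be the period-doubling word, defined by $z_i=0$ for odd $i$ and $z_{2i}=1-z_i$. Let $w$ be its image under
\[
0\mapsto ab\,c_1\cdots c_{k-2},\qquad 1\mapsto ba\,c_1\cdots c_{k-2}.
\]
The word $w$ is aperiodic and uniformly recurrent. We have $p_w(k(m+1))\ge k\,p_z(m)$, and $p_z(2^n)=3\cdot2^{n-1}$ for $n\geq1$ \cite{Damanik}. So $w$ is not quasi-Sturmian. We check that every factor $u$ has at most $k+1$ abelian returns.

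The gaps between the occurrences of a given letter in $z$ take two values. The same holds for each set $\{i:(z_i,z_{i+m})=(\epsilon,1-\epsilon)\}$ with $m\geq1$. Indeed, for odd $m$ such a set is a shift of the set of occurrences of $1$, and for even $m$ it is twice a set of the same kind for $m/2$.

Put $\one=(1,\dots,1)$. Modulo $\one$, the Parikh vector of a prefix of $w$ is one of the \emph{states}
\[
0,\quad \Psi(a),\quad \Psi(b),\quad \Psi(abc_1\cdots c_l)\quad(0\le l\le k-3).
\]
The state $\Psi(a)$ occurs in block $i$ when $z_i=0$, the state $\Psi(b)$ when $z_i=1$, and the others always. The class of $\Psi(u)$ modulo $\one$ is the final state of $u$ minus its initial state. By inspection it determines both states, unless it is $0$, $\pm\Psi(a)$ or $\pm\Psi(b)$.
\begin{itemize}
\item If both states are determined, then $u$ has at most two abelian returns, by the previous paragraph.
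\item If the class is $0$, then every position is an abelian occurrence, except possibly the middle of $ab$ or $ba$. The returns are letters or $\Psi(ab)$.
\item In the other four cases there are two possible initial states. One requires a $0$ of $z$ at a fixed distance from the current block, and the other requires a $1$. The first gives an abelian occurrence in every second block. Between two such occurrences, which differ by $2\cdot\one$, there are only two further candidates: one at $\one$, and one at a fixed vector $g$. So each return is $\one$, $2\cdot\one$, $g$, $2\cdot\one-g$, or whichever of $\pm(\one-g)$ has positive length. This gives at most $5\le k+1$ returns.
\end{itemize}
\end{example}

\section{Proof of Theorems \ref{thm:ab} and \ref{thm:char}}

Let $w$ be aperiodic, recurrent, and satisfy (A). By Proposition~\ref{prop:bal} it has a frequency vector $f$ satisfying \eqref{eq:freq}. We shall find two integer vectors whose span contains $f$. The first step is to show that bubbles do not grow as the translation vector becomes closer.

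\begin{lemma}\label{lem:bounded}
Let $v$ be good, with $n=|v|>0$ and $r=|R(v)|$. Then $|R(v')|\le\max(n,r)$ for every $L(v)$-close vector $v'$.
\end{lemma}

\begin{proof}
Choose a $Y$-path $P$ such that $P$ and $Q=P^{v'}$ coincide on $[-L(v),0]$ and a bubble of $(P,Q)$ starts at time $0$. It suffices to find a meeting time in $(0,\max(n,r)]$.

Suppose that $P^v(0)\ne P(0)$. Then $(P^v,P)$ has a bubble $[s,s+r]$ with $-r<s<0$. Since $P$ and $Q$ coincide on $[s,0]$, a bubble of $(P^v,Q)$ also starts at $s$. By Lemma~\ref{lem:stable}(a) it has length $r$. Hence
\[
P(s+r)=P^v(s+r)=Q(s+r),
\]
as required. The case $Q^v(0)\ne Q(0)$ is symmetric. In the remaining case,
\[
P(n)=P(0)+v=Q(0)+v=Q(n).\qedhere
\]
\end{proof}

Next we show that bubbles of equal length are synchronized.

\begin{lemma}\label{lem:sync}
Consider a family of paths, any two of which form a full pair with bubbles of length $r$. Suppose that they all meet at time $t_0$. Then there are times $t_0<t_1<t_2<\cdots$ at which they all meet, such that on each $[t_j,t_{j+1}]$ any two of the paths either coincide or have this interval as a bubble.
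\end{lemma}

\begin{proof}
Suppose that all paths meet at $t_j$. If they read the same letter at that time, put $t_{j+1}=t_j+1$. Otherwise put $t_{j+1}=t_j+r$. Two paths that read different letters at $t_j$ have the bubble $[t_j,t_{j+1}]$. Two paths that read the same letter both differ from a third one. They both meet it at $t_{j+1}$, and so they meet each other there. They cannot separate at a time $s\in(t_j,t_{j+1})$, since their next meeting would then be at $s+r>t_{j+1}$.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:plane}
Let $v$ be good with $n=|v|>0$. Let $v'$ be $(L(v)+n)$-close, with $n'=|v'|>0$ and $R(v')=R(v)$. Then $v$, $v'$ and $f$ are linearly dependent over $\mathbb R$.
\end{proposition}

\begin{proof}
Put $r=|R(v)|$, fix a $Y$-path $P$, and consider the four paths
\[
P,\qquad P^v,\qquad P^{v'},\qquad P^{v+v'}.
\]
Any two of them differ by one of the translations $\pm v$, $\pm v'$, $\pm(v+v')$, $\pm(v-v')$. By Lemma~\ref{lem:stable}(b), they form a full pair with bubbles of length $r$.

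Let $P$ and $P^{v'}$ coincide on $[a,a+L(v)+n]$, and choose $t_0\in[a,a+L(v)]$ at which $P$ meets $P^v$. Then
\[
P^{v+v'}(t_0)=P^{v'}(t_0+n)-v=P(t_0+n)-v=P^v(t_0),
\]
so all four paths meet at $t_0$. Let $t_0<t_1<\cdots$ be given by Lemma~\ref{lem:sync}.

For two of our paths $Q,Q'$, define
\[
D_{Q,Q'}(t)=
\begin{cases}
\sum_{s=t}^{t+r}\bigl(Q'(s)-Q(s)\bigr)&\text{if a bubble of $(Q,Q')$ starts at $t$,}\\
0&\text{otherwise.}
\end{cases}
\]
For $t\ge t_0$, Lemma~\ref{lem:sync} shows that $D_{Q,Q'}(t)=0$ unless $t$ is one of the $t_j$. It also shows that $D_{Q,Q'}(t_j)$ is always the sum of $Q'-Q$ over $[t_j,t_{j+1}]$. Therefore
\[
D_{Q,Q''}(t)=D_{Q,Q'}(t)+D_{Q',Q''}(t)\qquad(t\ge t_0)
\]
for any three of the paths.

Write $\beta=D_{P,P^v}$ and $\beta'=D_{P,P^{v'}}$. These functions are bounded. By translation,
\[
D_{P^v,P^{v+v'}}(t)=\beta'(t+n),\qquad D_{P^{v'},P^{v+v'}}(t)=\beta(t+n').
\]
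Computing $D_{P,P^{v+v'}}$ through $P^v$ and through $P^{v'}$, we obtain
\begin{equation}\label{eq:cocycle}
\beta(t)+\beta'(t+n)=\beta'(t)+\beta(t+n')\qquad(t\ge t_0).
\end{equation}

Suppose that $v,v',f$ are linearly independent. Choose a linear form $\lambda$ with $\lambda(v)=1$ and $\lambda(v')=\lambda(f)=0$. By \eqref{eq:freq}, the function $h(t)=\lambda(P(t))$ is bounded. If some term of \eqref{eq:cocycle} is nonzero, then $t$ is one of the $t_j$. In that case
\[
P(t)=P(t+n)-v=P(t+n')-v',
\]
so $h(t)=h(t+n)-1=h(t+n')$. Multiplying \eqref{eq:cocycle} by $h(t)$ therefore gives, for every $t\ge t_0$,
\[
\beta'(t+n)=\bigl[h(t+n)\beta'(t+n)-h(t)\beta'(t)\bigr]-\bigl[h(t+n')\beta(t+n')-h(t)\beta(t)\bigr].
\]
The right-hand side telescopes, so the partial sums of $\beta'$ are bounded.

On the other hand, every time at which $P$ and $P^{v'}$ differ lies inside exactly one of their bubbles. Hence, as $N\to\infty$,
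\begin{align*}
\sum_{t=0}^{N-1}\beta'(t)
&=\sum_{t=0}^{N-1}\bigl(P(t+n')-P(t)-v'\bigr)+O(1)\\
&=\sum_{l=0}^{n'-1}\bigl(P(N+l)-P(l)\bigr)-Nv'+O(1)
=N(n'f-v')+O(1),
\end{align*}
where the last step uses \eqref{eq:freq}. Thus $v'=n'f$, contrary to linear independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ab}]
Balance is Proposition~\ref{prop:bal}. Choose a good vector $v_0$ of positive length. For $j\ge1$, choose $v_j$ with $|v_j|\ge j$ that is $(L(v_i)+|v_i|)$-close for all $i<j$. Each $v_j$ is good. It is the Parikh vector of a factor, so $v_j/|v_j|\to f$ by \eqref{eq:freq}.

By Lemma~\ref{lem:bounded}, the vectors $R(v_j)$ take finitely many values. So $R(v_j)$ is constant on some infinite set of indices. If the corresponding $v_j$ are all proportional, then $f$ is a rational vector. Otherwise two of them, $v_i$ and $v_j$ with $i<j$, are linearly independent. Proposition~\ref{prop:plane} then gives $f=\xi v_i+\eta v_j$ for some real numbers $\xi,\eta$, and all letter frequencies lie in $\Q\xi+\Q\eta$.
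\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Sturmian words satisfy (A) by Theorem~\ref{thm:PZ}. Conversely, assume (A). If the frequencies are rationally independent, then $k=2$ by Theorem~\ref{thm:ab}. So $w$ is binary in either case. By Lemma~\ref{lem:full}(a), every factor has at most three abelian returns. Every factor also has at least two semi-abelian returns, since $w$ is aperiodic. By \cite[Section 5]{PZ}, a recurrent binary word with these two properties is $1$-balanced. Being aperiodic, $w$ is Sturmian.
\end{proof}

\section{Proof of Theorem \ref{thm:semi}}

Let $w$ be aperiodic, recurrent, and satisfy (S). By Lemma~\ref{lem:full}(b), all bubbles of a full pair have the same sides. If the pair has a bubble, we call these sides its \emph{type}. Thus, in a pair $(P,Q)$ of type $(B,B')$, the word read by $Q$ arises from the word read by $P$ by replacing some disjoint occurrences of $B$ with $B'$.

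We first construct two pairs of paths that play the role of the Sturmian sequences differing by a single exchange $01\leftrightarrow10$ (compare \cite{BLS}).

\begin{lemma}\label{lem:asym}
There are words $B\neq B'$ of a common length $r$, each containing every letter, and $Y$-paths $P_-,Q_-,P_+,Q_+$ through the origin, such that:
\begin{itemize}
\item $(P_-,Q_-)$ coincides on $(-\infty,0]$ and has the bubble $[0,r]$ with sides $(B,B')$;
\item $(P_+,Q_+)$ coincides on $[0,\infty)$ and has the bubble $[-r,0]$ with sides $(B,B')$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a $Y$-path $P$. For each large $L$ choose an $L$-close vector $v$ of positive length. By Lemma~\ref{lem:bounded}, the pairs $(P,P^v)$ have only finitely many types, so one type $(B,B')$ occurs for arbitrarily large $L$. A maximal interval of coincidence has a bubble at each end. Translate its right end to the origin and take a limit to obtain $(P_-,Q_-)$. The left end gives $(P_+,Q_+)$.

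Suppose that a letter $c$ is missing from $B$, and hence from $B'$. Let $(P,P^v)$ have type $(B,B')$, with $n=|v|>0$. Whenever $P$ reads $c$ at a time $t$, this letter is shared with $P^v$, so $P$ reads $c$ again at time $t+n$. For such a $t$, all the times $t+jn$ with $j\ge0$ are meeting times.

Put $z_j=P[t+jn,t+(j+1)n]$. Then $z_{j+1}$ arises from $z_j$ by replacing some occurrences of $B$ with $B'$. Order the alphabet so that $B<B'$ lexicographically. The sequence $(z_j)$ is then nondecreasing, hence eventually constant. This contradicts Lemma~\ref{lem:Y}.
\end{proof}

In particular, two paths that coincide on an interval where they read $B$ or $B'$ form a full pair. The next lemma is an extremality property of the paths just constructed.

\begin{lemma}\label{lem:extreme}
Let $(E,E')$ be $(B,B')$ or $(B',B)$. Let $P$ be a $Y$-path and $Q$ a path such that $(P,Q)$ has a bubble $I$ with sides $(E,E')$. Let $H$ be the half-line ending at the left end of $I$, or the one starting at its right end, and suppose that $P$ and $Q$ coincide on $H$. If a $Y$-path $Z$ coincides with $P$ on $I$ but not on $H$, then $(P,Z)$ has type $(E',E)$.
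\end{lemma}

\begin{proof}
Choose $t\in H$ with $P(t)\ne Z(t)$, and a finite interval $J$ containing $I$ and $[t-r,t+r]$. By minimality, some translate $P^v$ coincides with $Z$ on $J$. The paths $P$ and $P^v$ are distinct and coincide on $I$, so $v$ is good. Hence, inside $H$, the pair $(P,P^v)$ shares every letter and has a bubble.

As $Q=P$ on $H$, the pair $(Q,P^v)$ is full and has that bubble too. It also has the bubble $I$, with sides $(E',E)$. So $(Q,P^v)$ has type $(E',E)$, and therefore so does $(P,P^v)$.

The bubble of $(P,P^v)$ around $t$ has length $r$ and so lies in $J$. It is thus a bubble of $(P,Z)$. Since $(P,Z)$ is full, its type is $(E',E)$.
\end{proof}

We use this lemma twice: to the right, to find the continuations of a long right special factor, and to the left, to show that this factor is unique.

\begin{lemma}\label{lem:right}
Let $u\in F(Y)$ be sufficiently long. Suppose that two paths $Z_1,Z_2$ coincide on $[-|u|,0]$, read $u$ there, and read different letters at time $0$. Then on $[0,r]$ one of them reads $B$ and the other reads $B'$.
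\end{lemma}

\begin{proof}
Some $Y$-path $Z$ coincides with $P_+$ on $[-r,0]$ but not on $[0,\infty)$. Otherwise every occurrence of $B$ in $Y$ would be followed by the same infinite word, which would then be periodic. By Lemma~\ref{lem:extreme}, the pair $(P_+,Z)$ has type $(B',B)$. Choose $l$ such that $[0,l]$ contains one of its bubbles, and put $m=Z[-r,l]\in F(Y)$. For every path $Z'$ that coincides with $Z$ on $[-r,l]$, the pair $(P_+,Z')$ is full and has type $(B',B)$.

Since $u$ is long, it contains $m$. So there is a translate $T$ of $P_+$ such that $(T,Z_1)$ and $(T,Z_2)$ both have type $(B',B)$, and $T$ meets both paths at some time in $[-|u|,0]$.

Suppose that $T(0)\ne Z_1(0)$. Then $(T,Z_1)$ has a bubble $[s,s+r]$ with $-|u|\le s<0<s+r$, and a bubble of $(T,Z_2)$ starts at $s$ as well. Both $Z_1$ and $Z_2$ read $B$ on $[s,s+r]$, although they read different letters at time $0$. This is impossible.

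Hence the three paths meet at time $0$. At least one $Z_i$ separates from $T$ at that time, and so reads $B$ on $[0,r]$. The same argument, with $Q_+$ in place of $P_+$, shows that one $Z_i$ reads $B'$ on $[0,r]$.
\end{proof}

Let $y$ be the left-infinite word read by $P_-$ and $Q_-$ on $(-\infty,0]$.

\begin{lemma}\label{lem:left}
Let $u$ be sufficiently long. If $uB$ and $uB'$ belong to $F(w)$, and at least one of them belongs to $F(Y)$, then $u$ is a suffix of $y$.
\end{lemma}

\begin{proof}
Fix a suffix $z$ of $y$ containing every letter. We first show that every sufficiently long $u$ as in the statement ends with $z$. If not, compactness gives paths $Z,Z'$ through the origin with the following properties: they read the same word $y'\ne y$ on $(-\infty,0]$, they read $B$ and $B'$ respectively on $[0,r]$, and one of them is a $Y$-path.

Say $Z$ is a $Y$-path. Lemma~\ref{lem:extreme}, applied to the triple $(P_-,Q_-,Z)$, shows that $(P_-,Z)$ has type $(B',B)$. Applied to $(Z,Z',P_-)$, it shows that $(Z,P_-)$ has type $(B',B)$. This is impossible, as $B\ne B'$. If $Z'$ is a $Y$-path, use the triples $(Q_-,P_-,Z')$ and $(Z',Z,Q_-)$ instead.

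Now suppose that $u$ ends with $z$ but is not a suffix of $y$. Take paths $Z,Z'$ through the origin that read $uB$ and $uB'$ on $[-|u|,r]$. The pairs $(P_-,Z')$ and $(Q_-,Z)$ are full, because they share the letters of $z$. Their bubbles on $[0,r]$ show that they have types $(B,B')$ and $(B',B)$ respectively.

Let $t>-|u|$ be least such that $P_-$ and $Z$ coincide on $[t,0]$. Both pairs have a bubble ending at $t$. So the letter read by $P_-$ and $Q_-$ at time $t-1$ is the last letter of both $B$ and $B'$. But the two sides of a bubble end in different letters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Choose $N$ such that Lemmas~\ref{lem:right} and~\ref{lem:left} apply to all words of length at least $N$. Let $u\in F(Y)$, with $|u|\ge N$, be right special in $w$. By Lemma~\ref{lem:right}, $u$ has exactly two one-letter right extensions in $w$, and they always continue to $uB$ and $uB'$. Since $u$ extends to the right in $Y$, one of $uB,uB'$ lies in $F(Y)$. By Lemma~\ref{lem:left}, $u$ is a suffix of $y$. In particular, both $uB$ and $uB'$ lie in $F(Y)$.

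Consequently, if $u\in F(Y)$ has length at least $N$ and $uc\in F(w)$ for a letter $c$, then $uc\in F(Y)$. We have just seen this when $u$ is right special in $w$, and otherwise it is clear. By recurrence, every factor of $w$ appears to the right of an occurrence of a word of length $N$ from $F(Y)$. Extending that word one letter at a time, we obtain $F(w)=F(Y)$.

So for $n\ge N$, the only right special factor of $w$ of length $n$ is the suffix of $y$ of that length, and it has two extensions. Hence $p(n+1)-p(n)=1$ for all $n\ge N$.
\end{proof}

Finally, let $w^{[\ell]}$ be the $\ell$-block coding of $w$, that is, the word over $p(\ell)$ letters whose $i$th letter is $w[i,i+\ell)$.

\begin{corollary}\label{cor:quasi}
An aperiodic recurrent word $w$ is quasi-Sturmian if and only if, for some $\ell\ge1$, every factor of $w^{[\ell]}$ has at most $p(\ell)+1$ semi-abelian returns.
\end{corollary}

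\begin{proof}
The word $w^{[\ell]}$ is aperiodic and recurrent, and has complexity $n\mapsto p(n+\ell-1)$. If $w$ is quasi-Sturmian, then $w^{[\ell]}$ has minimal complexity for large $\ell$, and Proposition~\ref{prop:min} applies. The converse is Theorem~\ref{thm:semi} applied to $w^{[\ell]}$.
\end{proof}

\end{document}
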